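\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\diag{diag}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\spa{span}
\DeclareMathOperator\pr{pr}

\begin{document}

\title{Graph immersions with parallel cubic form as orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
By a theorem of Hildebrand, non-degenerate graph immersions with Levi-Civita parallel cubic form correspond to metrised real Jordan algebras $(J,\gamma)$. Each of them is a piece of a complete symmetric hypersurface which covers a component of the quasi-regular set of $J$, and the improper affine hyperspheres among them come from the nilpotent algebras. We give a short proof of this theorem, in arbitrary signature and including its global assertions. We adjoin to $J$ a unit element and the transversal vector, and obtain the hypersurface as the orbit of the unit element under a linear group. The base of the covering, the symmetry, and the nilpotency criterion are all deduced from one identity, which is proved in a few lines. No structure theory of Jordan algebras is used.
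\end{abstract}

\section{Introduction}

A non-degenerate equiaffine hypersurface is said to have {\it parallel cubic form} if $\hat\nabla C = 0$, where $C$ is the cubic form and $\hat\nabla$ the Levi-Civita connection of the affine metric. Blaschke hypersurfaces with this property are affine hyperspheres \cite{BNS90}, and the convex ones have been classified in \cite{HLV11}. In arbitrary signature the proper hyperspheres with parallel cubic form are described by semi-simple Jordan algebras \cite{Hil15},\cite{Li14}.

The improper hyperspheres belong to the larger class of graph immersions, which has been treated by Hildebrand in \cite{Hil21}. His main result consists of four parts. A graph immersion with parallel cubic form defines a metrised Jordan algebra on each of its tangent spaces. Conversely, every metrised Jordan algebra defines a complete symmetric hypersurface of this kind, which covers a component of the set of quasi-regular elements. Every connected graph immersion with parallel cubic form is contained in the hypersurface defined by its algebra. Finally, the improper affine hyperspheres correspond to the nilpotent algebras, and they are graphs of polynomials.

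In \cite{Hil21} the Jordan identity is found as the integrability condition of a fourth-order PDE. The hypersurface is then constructed as a leaf of a closed 1-form, and its symmetry is obtained by composing power series and continuing analytically. The argument draws on a substantial part of Jordan theory: power-associativity, the calculus of the inverse and of the exponential, an extension of Koecher's transitivity theorem beyond the semi-simple case, a trace criterion for nilpotent elements, and Albert's theorem that nilalgebras are nilpotent. A shorter proof is known for the local correspondence alone \cite{Hil14}; it uses the same PDE and the same power series. Recently S.~Kobayashi \cite{Kob26} rederived local uniqueness from Cartan's theorem on locally symmetric spaces, and described the complete examples intrinsically in the Riemannian case. For existence he refers to \cite{Hil14}. We know of no second proof of the global theorem.

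\medskip

The purpose of this paper is to prove all four parts directly from the definition of a Jordan algebra. We read the Gauss formula as the multiplication table of an algebra $\tilde J$ of dimension $n+2$, which is spanned by the position vector $e$, the tangent space $J$, and the transversal vector $\xi$. The multiplications by elements of $J$ generate a linear group $\Theta$, and we define the hypersurface as the orbit $\Theta e$. It is complete and has parallel cubic form because a certain operator is both self-adjoint and skew-adjoint. It contains the given immersion because a parallel frame of the latter is a curve in $\Theta$. The remaining assertions come from the identity $\tilde U_{ga} = g\tilde U_ag^*$, $g \in \Theta$, for the quadratic operator of $\tilde J$. The PDE and the results from Jordan theory listed above are not needed. Our tools are the basic properties of Lie subgroups and their orbits and, for the nilpotent case, Cartan's criterion and Lie's theorem.

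Several ingredients are borrowed. The group $\Theta$, viewed as a group of affine maps, the form $\zeta$, and the series \eqref{series} are those of \cite{Hil21}. Orbits of groups generated by multiplication operators were used for proper hyperspheres and semi-simple algebras by X.~Li \cite{Li14}, who follows Naitoh's work on parallel submanifolds. The algebra $\tilde J$ is a double extension in the sense of \cite{BB}; for $J$ with zero product it appears in \cite{Kob26}, as does the curvature formula in Subsection \ref{subs_alg}. Lemmas \ref{lem_der} and \ref{lem_U} are classical. The computation in the first is familiar from the proof of the Koecher--Vinberg theorem \cite[Chapter III]{FK94}, and the second says that $\exp L_w$ lies in the structure group. What is new here is the combination of these ingredients into a proof of the global theorem.

Section \ref{sec_graph} fixes the geometric notation, and Section \ref{sec_Jordan} constructs $\tilde J$ and $\Theta$. In Section \ref{sec_corr} we prove the first three parts of the main result. These are Theorems \ref{th_alg}, \ref{th_orbit}, \ref{th_ext} below, and Theorems 4.1, 4.15, 4.19 in the arXiv version of \cite{Hil21}. Remark \ref{rem_emb} shows that the word ``embedded'' in the last of them has to be read as ``injectively immersed''. In Section \ref{sec_AHS} we prove the fourth part, Theorem \ref{th_AHS}, which comprises Theorems 4.16 and 4.21 of \cite{Hil21}.

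\section{Graph immersions} \label{sec_graph}

In this section we recall the standard definitions and formulas, see \cite[Chapter II]{NS94}.

A {\it graph immersion} is a smooth immersion $f: \Omega \to \mathbb A^{n+1}$ of an $n$-dimensional manifold together with a constant transversal vector $\xi$. Translations along $\xi$ are called {\it vertical}. An {\it isomorphism} of graph immersions is an affine isomorphism of the ambient spaces which matches the hypersurfaces and the transversal vectors. With $D$ the flat connection of $\mathbb A^{n+1}$, the Gauss formula
\begin{equation} \label{Gauss}
D_X(f_*Y) = f_*(\nabla_XY) + h(X,Y)\xi
\end{equation}
defines a flat torsion-free connection $\nabla$ and a symmetric form $h$ on $\Omega$. The {\it cubic form} $C = \nabla h$ is totally symmetric. Locally $f$ is the graph of a function $F$, and then $h = F''$, $C = F'''$. The {\it product} of the graphs of $F_1,\dots,F_r$ is the graph of $F_1(x_1) + \dots + F_r(x_r)$.

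The immersion is {\it non-degenerate} if $h$ is. In this case let $\hat\nabla$ be the Levi-Civita connection of $h$, and put $K = \nabla - \hat\nabla$. Then
\begin{equation} \label{CK}
C(u,v,w) = -2h(K_uv,w).
\end{equation}
Hence $K_uv = K_vu$, every $K_u$ is self-adjoint, and $\hat\nabla C = 0$ is equivalent to $\hat\nabla K = 0$. We call $f$ {\it affine complete} if $\hat\nabla$ is geodesically complete, and {\it symmetric} if every point is fixed by an involutive isometry of $h$ whose differential at this point is $-I$.

A constant volume form $\omega$ on $\mathbb A^{n+1}$ induces the volume form $\omega(f_*\cdot,\dots,f_*\cdot,\xi)$ on $\Omega$, and $\det h$ is taken with respect to the latter. By the definition of the affine normal, $f$ is an {\it improper affine hypersphere} with affine normal $\xi$ precisely when $|\det h| \equiv 1$.

\section{Jordan algebras} \label{sec_Jordan}

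In this section we prove the algebraic facts on which the construction rests. All algebras are real, commutative, and of finite dimension. For an algebra $J$ with product $\bullet$ we write $L_xy = x \bullet y$, $x^{k+1} = L_x^kx$, and $U_x = 2L_x^2 - L_{x^2}$.

\begin{definition}
A {\sl metrised algebra} $(J,\gamma)$ is an algebra $J$ with a non-degenerate symmetric bilinear form $\gamma$ for which all $L_x$ are self-adjoint. The algebra $J$ is a {\sl Jordan algebra} if $[L_x,L_{x^2}] = 0$ for all $x$. It is {\sl nilpotent} if for some $m$ all products with at least $m$ factors vanish. A {\sl direct sum} of metrised algebras is an orthogonal direct sum of ideals.
\end{definition}

\begin{lemma} \label{lem_der}
A metrised algebra is a Jordan algebra if and only if all commutators $[L_u,L_v]$ are derivations.
\end{lemma}

\begin{proof}
The operator $T = [L_u,L_v]$ is skew-adjoint. Therefore
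\[ \gamma(Tx \bullet y + x \bullet Ty - T(x \bullet y),z) = \gamma(Tx,y \bullet z) + \gamma(Ty,z \bullet x) + \gamma(Tz,x \bullet y).
\]
This is symmetric in $x,y,z$, so $T$ is a derivation if and only if $\gamma(Tx,x^2) = 0$ for all $x$. The lemma now follows from
\[ \gamma(Tx,x^2) = \gamma(v \bullet x,u \bullet x^2) - \gamma(u \bullet x,v \bullet x^2) = \gamma(v,[L_x,L_{x^2}]u). \qedhere
\]
\end{proof}

\begin{lemma} \label{lem_U}
In a metrised Jordan algebra we have $U_{ga} = gU_ag$ for all elements $a,w$, where $g = \exp L_w$.
\end{lemma}

\begin{proof}
Polarizing the Jordan identity gives $[L_a,L_{b \bullet w}] + [L_b,L_{w \bullet a}] + [L_w,L_{a \bullet b}] = 0$. Apply this operator to $a$ and regard the result as a linear function of $b$. With $c = w \bullet a$ we get
\[ L_a^2L_w + L_wL_a^2 - L_{a^2}L_w = 2L_cL_a - L_{a \bullet c}.
\]
The sum of this equation and its adjoint is
\[ L_wU_a + U_aL_w = 2(L_cL_a + L_aL_c - L_{a \bullet c}).
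\]
On the right stands the derivative of $a \mapsto U_a$ in the direction $c = L_wa$. Hence, with $g_t = \exp(tL_w)$, the operator $g_t^{-1}U_{g_ta}g_t^{-1}$ does not depend on $t$.
\end{proof}

\subsection{The extended algebra and its group} \label{subs_ext}

Let $(J,\gamma)$ be a metrised Jordan algebra of dimension $n$. On $\tilde J = \mathbb Re \oplus J \oplus \mathbb R\xi$ define a commutative product $\circ$ with unit element $e$ by
\[ x \circ y = x \bullet y + \gamma(x,y)\xi, \qquad x \circ \xi = \xi \circ \xi = 0, \qquad x,y \in J.
\]
Extend $\gamma$ to a non-degenerate symmetric form $\tilde\gamma$ by declaring $e$ and $\xi$ to be isotropic and orthogonal to $J$, with $\tilde\gamma(e,\xi) = 1$. We denote the operators of $\tilde J$ by $\tilde L_a,\tilde U_a$ and the adjoint with respect to $\tilde\gamma$ by a star. Powers $x^k$ of elements of $J$ are always taken in $J$.

\begin{lemma} \label{lem_ext}
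The pair $(\tilde J,\tilde\gamma)$ is a metrised Jordan algebra.
\end{lemma}

\begin{proof}
For $a = se + x + \alpha\xi$ and $b = te + y + \beta\xi$ we have
\begin{equation} \label{matrix}
\tilde L_a = sI + \begin{pmatrix} 0 & 0 & 0 \\ x & L_x & 0 \\ \alpha & \gamma(x,\cdot) & 0 \end{pmatrix}, \qquad [\tilde L_a,\tilde L_b] = \diag(0,[L_x,L_y],0).
\end{equation}
The first formula shows that $\tilde L_a$ is self-adjoint. The second follows from the first and the relation $\gamma(x,L_y\,\cdot) = \gamma(y,L_x\,\cdot)$. For $b = a \circ a$ we have $y = 2sx + x^2$, and the commutator vanishes.
\end{proof}

Put
\[ \mathfrak p = \{ \tilde L_w \,|\, w \in J \}, \qquad \mathfrak k = \spa[\mathfrak p,\mathfrak p], \qquad \mathfrak g = \mathfrak k \oplus \mathfrak p.
\]
The elements of $\mathfrak p$ are self-adjoint and those of $\mathfrak k$ are skew-adjoint. Every $T \in \mathfrak k$ annihilates $e$ and preserves $J$ by \eqref{matrix}, and it is a derivation by Lemma \ref{lem_der}. Thus $[T,\tilde L_w] = \tilde L_{Tw} \in \mathfrak p$, and by the Jacobi identity $\mathfrak g$ is a Lie algebra. Let $\Theta \subset GL(\tilde J)$ be the connected Lie subgroup with this Lie algebra. Since $\mathfrak p$ generates $\mathfrak g$, the operators $\exp\tilde L_w$, $w \in J$, generate $\Theta$. Hence $\sigma(g) = (g^*)^{-1}$ is an involutive automorphism of $\Theta$, and Lemma \ref{lem_U}, applied to $\tilde J$, yields our main identity
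\begin{equation} \label{key}
\tilde U_{ga} = g\tilde U_ag^*, \qquad \mbox{in particular} \quad \tilde U_{ge} = gg^*, \qquad g \in \Theta,\ a \in \tilde J.
\end{equation}

By \eqref{matrix} the group $\Theta$ fixes $\xi$ and preserves the affine space $\mathbb A = e + J + \mathbb R\xi$ of dimension $n+1$. It therefore commutes with vertical translations, and it acts on $J$ in such a way that the projection $\pr: \mathbb A \to J$, $e + x + \alpha\xi \mapsto x$, is equivariant.

\subsection{The quasi-regular domain}

An element $a$ of a unital Jordan algebra is {\sl invertible} if $U_a$ is, and then $a^{-1} = U_a^{-1}a$. (This is one of the standard definitions. That it agrees with the one chosen in \cite{Hil21} is \cite[Theorem III.12]{Koecher99}, a fact which enters none of our proofs.) For $x \in J$, the element $-x$ is {\sl quasi-regular} if $e + x$ is invertible in the unital hull $\mathbb Re \oplus J = \tilde J/\mathbb R\xi$. Its {\sl quasi-inverse}, which we denote by $q(x)$, is then defined by $(e+x)^{-1} = e - q(x)$.

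Let $a \in \mathbb A$ and $x = \pr a$. By \eqref{matrix} the operator $\tilde U_a$ is block-triangular with diagonal blocks $1,P_x,1$, where
\[ P_x = I + 2L_x + 2L_x^2 - L_{x^2},
\]
and $\tilde U_ae = a \circ a$ has the $J$-component $2x + x^2$. Hence $\det\tilde U_a = \det P_x$, and $-x$ is quasi-regular if and only if this number is nonzero. In this case
\begin{equation} \label{inverse}
a^{-1} \in e - q(x) + \mathbb R\xi, \qquad q(x) = P_x^{-1}(x + x^2).
\end{equation}
Let ${\cal Y}$ be the connected component of $0$ in $\{ x \in J \,|\, \det P_x \not= 0 \}$. Then $-{\cal Y}$ is the component of $0$ in the quasi-regular set.

\begin{lemma} \label{lem_trans}
The domain ${\cal Y}$ is the orbit of $0$ under the action of $\Theta$ on $J$.
\end{lemma}

\begin{proof}
By \eqref{key} the group $\Theta$ preserves the condition $\det P_x \not= 0$. Being connected, it preserves ${\cal Y}$. By \eqref{matrix} the tangent space to the orbit at $x \in {\cal Y}$ contains the vectors $(I + L_x)w$ and $[L_u,L_v]x$ for all $u,v,w \in J$. It hence contains
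\[ (I + L_x)^2v + [L_x,L_v]x = P_xv
\]
for every $v$, and so equals $J$. Thus all orbits in the connected set ${\cal Y}$ are open, and there is only one.
\end{proof}

\section{The correspondence} \label{sec_corr}

In this section we pass from an immersion to an algebra, then from an algebra to an immersion, and finally show that the two constructions are inverse to each other.

\subsection{The algebra of an immersion} \label{subs_alg}

\begin{theorem} \label{th_alg}
Suppose that the non-degenerate graph immersion $f: \Omega \to \mathbb A^{n+1}$ has parallel cubic form, and let $y \in \Omega$. Then $J = T_y\Omega$, with the product $u \bullet v = K_uv$ and the form $\gamma = h_y$, is a metrised Jordan algebra.
\end{theorem}

\begin{proof}
By \eqref{CK} the pair $(J,\gamma)$ is a metrised algebra. Let $\hat R$ be the curvature of $\hat\nabla$. Since $\hat\nabla K = 0$, the curvature of the flat connection $\nabla = \hat\nabla + K$ is $0 = \hat R(u,v) + [K_u,K_v]$. The curvature operators annihilate the parallel tensor $K$, i.e., they are derivations of $J$. Now apply Lemma \ref{lem_der}.
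\end{proof}

\subsection{The immersion of an algebra} \label{subs_orbit}

Let $(J,\gamma)$ be a metrised Jordan algebra, and consider the orbit
\[ M = \Theta e \subset \mathbb A.
\]
It is a connected, injectively immersed analytic submanifold with $T_eM = \mathfrak ge = J$. Since $\Theta$ fixes $\xi$, this vector is transversal to $M$ everywhere. Thus $M$ is a graph immersion, and $\Theta$ acts transitively on it by automorphisms. For $w \in J$ the flow $\exp(t\tilde L_w)$ is generated by the vector field $X_w(a) = w \circ a$, which is tangent to $M$.

\begin{lemma} \label{lem_parallel}
The graph immersion $M$ is non-degenerate and affine complete, and it has parallel cubic form. Its algebra at $e$ is $(J,\gamma)$.
\end{lemma}

\begin{proof}
At $e$ we have $X_w = w$ and $D_uX_w = w \bullet u + \gamma(w,u)\xi$ for $u \in J$. Comparison with \eqref{Gauss} gives $h = \gamma$ and $\nabla_uX_w = L_wu$ at $e$. By homogeneity $M$ is non-degenerate.

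The operator $u \mapsto \hat\nabla_uX_w$ on $T_eM$ equals $L_w - K_w$, so it is self-adjoint. It is also skew-adjoint, because $X_w$ is a Killing field. Therefore
\[ K_w = L_w \quad \mbox{and} \quad \hat\nabla X_w = 0 \qquad \mbox{at } e.
\]
The first equation identifies the algebra. By the second, the Lie derivative of a tensor field along $X_w$ agrees at $e$ with its covariant derivative $\hat\nabla_w$. The tensor $C$ is $\Theta$-invariant, hence $\hat\nabla C$ vanishes at $e$, and by homogeneity everywhere.

The field $\hat\nabla_{X_w}X_w$ vanishes at $e$ and is invariant under the flow of $X_w$. So the integral curve $\exp(t\tilde L_w)e$, $t \in \mathbb R$, is the geodesic with initial velocity $w$. By homogeneity $M$ is affine complete.
\end{proof}

We now describe the position of $M$ in $\mathbb A$. On ${\cal D} = \pr^{-1}[{\cal Y}]$ define the 1-form
\[ \zeta_a(u + \mu\xi) = \gamma(u,q(\pr a)) - \mu, \qquad u \in J,\ \mu \in \mathbb R.
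\]
It is invariant under vertical translations, and $\zeta_a = -\tilde\gamma(\cdot,a^{-1})$ by \eqref{inverse}. On $M$ the inverse can be read off from \eqref{key}:
\begin{equation} \label{inv_orbit}
(ge)^{-1} = (gg^*)^{-1}ge = \sigma(g)e.
\end{equation}

\begin{lemma} \label{lem_cover}
The projection $\pr: M \to {\cal Y}$ is a covering whose sheets are vertical translates of each other. The form $\zeta$ is closed, and the maximal integral manifolds of $\ker\zeta$ are the translates $M + t\xi$, $t \in \mathbb R$. Near $0$ the sheet through $e$ is the graph of a function $F$, and
\begin{equation} \label{series}
q(x) = \sum_{k=1}^{\infty} (-1)^{k-1}x^k, \qquad F(x) = \sum_{k=2}^{\infty} \frac{(-1)^k}{k}\gamma(x,x^{k-1}).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem_trans}, $\pr: M \to {\cal Y}$ is an equivariant map between homogeneous spaces of $\Theta$ of the same dimension. Hence it is a covering. The translates $M + t\xi$ exhaust ${\cal D}$. They are orbits of $\Theta$, so any two are equal or disjoint. In particular, if $a$ and $a + t\xi$ both lie in $M$, then $M + t\xi = M$, and this translation takes the sheet through $a$ to the sheet through $a + t\xi$.

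The tangent space to $M$ at $a = ge$ is $gJ$. For $v \in J$ we get from \eqref{inv_orbit}
\[ \zeta_a(gv) = -\tilde\gamma(gv,\sigma(g)e) = -\tilde\gamma(v,e) = 0.
\]
Thus the translates of $M$ partition ${\cal D}$ into connected integral manifolds of $\ker\zeta$, which must then be the maximal ones. If a sheet of $M$ is the graph $\alpha = F(x)$, then $F'(x) = \gamma(\cdot,q(x))$, and $\zeta = d(F - \alpha)$ is closed.

Finally, the relation $\zeta(X_w) = 0$ reads $\gamma((I + L_x)w,q(x)) = \gamma(w,x)$. Hence $(I + L_x)q(x) = x$, and the first series in \eqref{series} is the Neumann series for $(I + L_x)^{-1}x$. The second follows from $F(x) = \int_0^1 \gamma(x,q(tx))\,dt$.
\end{proof}

\begin{theorem} \label{th_orbit}
Let $(J,\gamma)$ be a metrised Jordan algebra. With $\xi$ as transversal vector, the orbit $M$, and likewise every maximal integral manifold of $\ker\zeta$, is a non-degenerate analytic graph immersion with parallel cubic form. It is homogeneous, affine complete, and symmetric. It covers ${\cal Y}$ by means of $\pr$, and the sheets differ by vertical translations.
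\end{theorem}

\begin{proof}
After Lemmas \ref{lem_parallel} and \ref{lem_cover} we only need a symmetry of $M$ at $e$. By \eqref{inv_orbit} the map $\varsigma(a) = a^{-1}$ is an involution of $M$ which fixes $e$ and satisfies $\varsigma(ga) = \sigma(g)\varsigma(a)$. It sends $\exp(t\tilde L_w)e$ to $\exp(-t\tilde L_w)e$, so its differential at $e$ is $-I$. Its differential at $ge$ is then $gv \mapsto -\sigma(g)v$, $v \in J$. This is an isometry, because $g$ and $\sigma(g)$ preserve $h$.
\end{proof}

\subsection{Extension of an immersion}

Let $f: \Omega \to \mathbb A^{n+1}$, $y$, and $(J,\gamma)$ be as in Theorem \ref{th_alg}. We identify $\mathbb A^{n+1}$ with $\mathbb A \subset \tilde J$ by letting $f(y) + f_*v + \alpha\xi$ correspond to $e + v + \alpha\xi$.

\begin{theorem} \label{th_ext}
If $\Omega$ is connected, then $f$ is a local diffeomorphism of $\Omega$ onto an open subset of $M = \Theta e$. Thus $f[\Omega]$ extends to an injectively immersed hypersurface with all the properties stated in Theorem \ref{th_orbit}.
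\end{theorem}

\begin{proof}
Let $c(t)$ be a smooth path in $\Omega$ with $c(0) = y$, and let $\tau_t: J \to T_{c(t)}\Omega$ be the $\hat\nabla$-parallel transport along it. This transport preserves $h$ and $K$. Put $w(t) = \tau_t^{-1}\dot c(t)$ and define a linear operator $g(t)$ on $\tilde J$ by
\[ ge = f(c), \qquad gv = f_*\tau_tv \quad (v \in J), \qquad g\xi = \xi.
\]
Then $\dot ge = f_*\dot c = gw$ and $\dot g\xi = 0$, while \eqref{Gauss} gives
\[ \dot gv = f_*(K_{\dot c}\tau_tv) + h(\dot c,\tau_tv)\xi = g(w \bullet v + \gamma(w,v)\xi).
\]
Together these equations say that $\dot g = g\tilde L_{w(t)}$. Since $g(0) = I$ and $\tilde L_{w(t)} \in \mathfrak g$, the solution $g(t)$ stays in $\Theta$. Hence $f(c(t)) = g(t)e \in M$, and $f[\Omega] \subset M$.

A smooth map with values in a leaf of a foliation is smooth as a map into the leaf \cite[Theorem 1.62]{Warner}. So $f: \Omega \to M$ is an immersion between manifolds of the same dimension.
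\end{proof}

\begin{corollary}
Up to isomorphism, the algebra of a connected non-degenerate graph immersion with parallel cubic form does not depend on the base point. Two such immersions have isomorphic extensions $M$ if and only if their algebras are isomorphic, and every metrised Jordan algebra occurs.
\end{corollary}

\begin{proof}
Isomorphisms of graph immersions preserve $h$ and $K$. Applied to the elements of $\Theta$, this shows that the algebras at all points of $M$ are isomorphic to the one at $e$, which is $(J,\gamma)$ by Lemma \ref{lem_parallel}. It follows also that isomorphic extensions have isomorphic algebras. The converse holds because the construction of $M$ from $(J,\gamma)$ involves no choices.
\end{proof}

For later use we note that $\tilde L_w^ke = w^k + \gamma(w,w^{k-1})\xi$ for $k \geq 2$. The geodesics through $e$ are therefore given by
\begin{equation} \label{geodesic}
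\exp(t\tilde L_w)e = e + tw + \sum_{k=2}^{\infty} \frac{t^k}{k!}\left( w^k + \gamma(w,w^{k-1})\xi \right).
\end{equation}

\begin{remark} \label{rem_emb}
By Lemma \ref{lem_cover}, $M$ is the same hypersurface as in \cite[Theorem 4.19]{Hil21}, where it is called embedded. It need not carry the subspace topology, however. Take the real algebra $J = \mathbb C \oplus \mathbb C$ with $\gamma(u,v) = \operatorname{Im}(u_1v_1 + \sqrt2\,u_2v_2)$. For $w = 2\pi i(k,l)$ with $k,l \in \mathbb Z$, formula \eqref{geodesic} gives $\exp(\tilde L_w)e = e - 2\pi(k + \sqrt2\,l)\xi$. These points are dense in a line transversal to $M$. They lie on geodesics through $e$, and hence on every affine complete extension of a neighbourhood of $e$ which has parallel cubic form. So Theorem \ref{th_ext} cannot be improved in this respect.
\end{remark}

\section{Improper affine hyperspheres} \label{sec_AHS}

In this section we determine when $\det h$ is constant on $M$. An element $g \in \Theta$ takes a basis of $T_eM$ of volume 1 to a basis of $T_{ge}M$ which has the same Gram matrix and the volume $\det g$. By \eqref{key} we have $(\det g)^2 = \det\tilde U_{ge}$. At a point of $M$ above $x \in {\cal Y}$ we thus obtain
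\begin{equation} \label{det}
\det h = \frac{\det\gamma}{\det P_x}.
\end{equation}

We shall use two facts about a Lie algebra of operators on a finite-dimensional real vector space \cite[Section 4]{Humphreys}. If $\tr(ST) = 0$ for all its elements $S,T$, then it is solvable (Cartan's criterion). If it is solvable, then it consists of upper triangular matrices in some basis of the complexified space (Lie's theorem).

\begin{lemma} \label{lem_nil}
A metrised Jordan algebra is nilpotent if and only if $\det P_x \equiv 1$.
\end{lemma}

\begin{proof}
The operator $(P_x - I)^m$ is a linear combination of products of at least $m$ multiplication operators. If $J$ is nilpotent, then it vanishes for large $m$, and $\det P_x = 1$.

Let conversely $\det P_x \equiv 1$. By \eqref{inverse} and Cramer's rule $q$ is a polynomial map, so by \eqref{series} we have $x^k \equiv 0$ for large $k$. Then the curve $a(t) = \exp(t\tilde L_w)e$ in \eqref{geodesic} is polynomial in $t$. By \eqref{key} so is $\exp(2t\tilde L_w) = \tilde U_{a(t)}$. Hence all elements of $\mathfrak p$ are nilpotent operators.

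It follows by polarization that the form $\tr(ST)$ vanishes on $\mathfrak p \times \mathfrak p$. It vanishes on $\mathfrak p \times \mathfrak k$, because there $\tr(ST) = \tr(T^*S^*) = -\tr(ST)$. It vanishes on $\mathfrak k \times \mathfrak k$, because $\tr([S,S']T) = \tr(S[S',T])$ and $[\mathfrak p,\mathfrak k] \subset \mathfrak p$. So $\mathfrak g$ is upper triangular in some complex basis, and the elements of $\mathfrak p$, being nilpotent, are strictly upper triangular. Every product of $n+2$ operators $\tilde L_w$ is therefore zero, and by \eqref{matrix} the same holds for the operators $L_w$. But a product of at least $2^{n+2}$ elements of $J$, however bracketed, has the form $L_{w_1} \cdots L_{w_{n+2}}v$, as one sees by passing repeatedly to the longer factor. Thus $J$ is nilpotent.
\end{proof}

\begin{theorem} \label{th_AHS}
Let $f$ be a connected non-degenerate graph immersion with parallel cubic form, $(J,\gamma)$ its algebra, and $M$ its extension. Then $f$ is an improper affine hypersphere with affine normal $\xi$ if and only if $J$ is nilpotent and $|\det\gamma| = 1$. Every metrised Jordan algebra with these two properties occurs.

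In this case ${\cal Y} = J$, the series $F$ in \eqref{series} is a polynomial, and $M$ is its entire graph. This graph is a homogeneous symmetric improper affine hypersphere with parallel cubic form, and it is both affine complete and Euclidean complete. It is a product of such hyperspheres of smaller dimension exactly when $(J,\gamma)$ is a direct sum of nilpotent metrised Jordan algebras $(J_k,\gamma_k)$ of smaller dimension with $|\det\gamma_k| = 1$.
\end{theorem}

\begin{proof}
By Theorem \ref{th_ext} the image of $f$ projects onto a neighbourhood of $0$ in $J$. The function $\det P_x$ is a polynomial with value 1 at $0$. By \eqref{det} we hence have $|\det h| \equiv 1$ along $f$ if and only if $|\det\gamma| = 1$ and $\det P_x \equiv 1$, and then $|\det h| \equiv 1$ on all of $M$. The first paragraph of the theorem now follows from Lemmas \ref{lem_nil} and \ref{lem_parallel}.

Let $J$ be nilpotent. Then the series $F$ terminates, and ${\cal Y} = J$ by Lemma \ref{lem_nil}. Since $J$ is simply connected, the covering $M \to J$ has a single sheet. So $M$ is the graph of an analytic function on $J$, which equals $F$ near $0$ and hence everywhere. This graph is closed in $\mathbb A$ and thus Euclidean complete. Its other properties are contained in Theorem \ref{th_orbit}.

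On a product the tensors $h$ and $C$, and hence $K$, are block-diagonal. Its algebra is therefore the direct sum of the algebras of the factors, to each of which the first paragraph applies. Conversely, for a direct sum \eqref{series} gives $F(x_1,\dots,x_r) = \sum_k F_k(x_k)$, where the graph of $F_k$ is the hypersphere belonging to $(J_k,\gamma_k)$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BB}
Amir Baklouti and Sa\"{\i}d Benayadi.
\newblock Pseudo-euclidean {J}ordan algebras.
\newblock arXiv:0811.3702, 2008.

\bibitem{BNS90}
Neda Bokan, Katsumi Nomizu, and Udo Simon.
\newblock Affine hypersurfaces with parallel cubic forms.
\newblock {\em T\^ohoku Math. J.}, 42:101--108, 1990.

\bibitem{FK94}
Jacques Faraut and Adam Kor\'anyi.
\newblock {\em Analysis on Symmetric Cones}.
\newblock Oxford University Press, 1994.

\bibitem{Hil14}
Roland Hildebrand.
\newblock Hessian potentials with parallel derivatives.
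\newblock {\em Results Math.}, 65:399--413, 2014. arXiv:1303.7366.

\bibitem{Hil15}
Roland Hildebrand.
\newblock Centro-affine hypersurface immersions with parallel cubic form.
\newblock {\em Contributions to Algebra and Geometry}, 56(2):593--640, 2015.

\bibitem{Hil21}
Roland Hildebrand.
\newblock Graph immersions with parallel cubic form.
\newblock {\em Differential Geom. Appl.}, 74:101700, 2021. arXiv:1302.1434.

\bibitem{HLV11}
Zejun Hu, Haizhong Li, and Luc Vrancken.
\newblock Locally strongly convex affine hypersurfaces with parallel cubic form.
\newblock {\em J. Diff. Geom.}, 87:239--307, 2011.

\bibitem{Humphreys}
James~E. Humphreys.
\newblock {\em Introduction to Lie Algebras and Representation Theory}.
\newblock Springer, 1972.

\bibitem{Kob26}
Shimpei Kobayashi.
\newblock Structure of {R}iemannian manifolds with parallel cubic form and constant affine curvature.
\newblock arXiv:2612.28120, 2026.

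\bibitem{Koecher99}
Max Koecher.
\newblock {\em The Minnesota Notes on Jordan Algebras and their Applications}, volume 1710 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1999.

\bibitem{Li14}
Xingxiao Li.
\newblock A classification theorem of nondegenerate equiaffine symmetric hypersurfaces.
\newblock arXiv:1408.5947, 2014.

\bibitem{NS94}
Katsumi Nomizu and Takeshi Sasaki.
\newblock {\em Affine Differential Geometry: Geometry of Affine Immersions}.
\newblock Cambridge University Press, 1994.

\bibitem{Warner}
Frank~W. Warner.
\newblock {\em Foundations of Differentiable Manifolds and Lie Groups}.
\newblock Springer, 1983.

\end{thebibliography}

\end{document}
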